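\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}

\title[Upper tails for edge eigenvalues: a short proof]{A Short Proof of the Upper Tail Asymptotics for Edge Eigenvalues of Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The upper tail of the largest eigenvalue of the Erd\H{o}s--R\'enyi graph $\cG_{n,p}$, for $n^{-1/2}\ll p\ll 1$, was determined by Bhattacharya and Ganguly: for fixed $\delta>0$, this eigenvalue exceeds $(1+\delta)np$ with probability
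$$\exp\left[-(1+o(1))\min\left\{\tfrac{(1+\delta)^2}{2},\,\delta(1+\delta)\right\}n^2p^2\log(1/p)\right].$$
Their proof combines a mean-field approximation with the solution of the variational problem for long cycles. This note gives a self-contained proof in the same range of parameters, using one Chernoff bound and a union bound over a net of the sphere. The rate arises from an inequality for a quadratic form in four variables. The same method recovers their results on the centered adjacency matrix and on the second largest eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

Large deviations of the extreme eigenvalues of a random matrix are usually hard to compute, because eigenvalues depend on the entries in a non-linear way. This note concerns the adjacency matrix $A=(a_{ij})$ of the Erd\H{o}s--R\'enyi graph $\cG_{n,p}$, whose eigenvalues we write as $\lambda_1(\cG_{n,p})\ge\cdots\ge\lambda_n(\cG_{n,p})$. Unless the graph is very sparse, $\lambda_1(\cG_{n,p})$ is typically close to $np$, and the other eigenvalues are much smaller.

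For fixed $p$, the large deviations of the spectrum are described by the theory of Chatterjee and Varadhan \cite{CV11,CV12}, and the variational problem for $\lambda_1$ was studied by Lubetzky and Zhao \cite{LZ-dense}. For $p\to0$, the subject has developed in two stages, following Chatterjee and Dembo \cite{CD16}. One first reduces the tail probability to an entropic variational problem, and then solves that problem. For $\lambda_1$ and $p\gg n^{-1/2}$, the reduction is due to Cook and Dembo \cite{CD20} and the solution to Bhattacharya and Ganguly \cite{BG}. Sparser graphs, where a vertex of high degree can drive the deviation, were later treated in \cite{Basak,BBG}. Deviations of $\lambda_2$ on the scale $\sqrt{np}$ were treated in \cite{AB}.

The solution in \cite{BG} bounds $\lambda_1^s$ by the number of closed walks of even length $s$. It then invokes the theorem of Bhattacharya, Ganguly, Lubetzky and Zhao \cite{BGLZ} on the variational problem for subgraph counts, and finds the limit as $s\to\infty$ of an equation involving the independence polynomial of the $s$-cycle. Most of the difficulty lies in the theorem from \cite{BGLZ}. The work of Basak \cite{Basak} also passes through long cycles when $np$ is polynomial in $n$.

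In this note we bound the Rayleigh quotient of each fixed vector directly. The argument uses no subgraph counts, graph limits or mean-field approximation. Apart from textbook linear algebra and probability, everything it needs is proved here.

\subsection{Statement of Results}
Throughout, we write
$$d:=np,\qquad L:=\log(1/p),\qquad c(\delta):=\min\left\{\tfrac12(1+\delta)^2,\ \delta(1+\delta)\right\}.$$
Limits are taken along an arbitrary sequence of pairs $(n,p)$ with $n\to\infty$, and $f\ll g$ means $f=o(g)$. The transpose of $x$ is $x'$, the all-ones vector is $\one$, and $t_+:=\max\{t,0\}$. The main result is \cite[Theorem 1.2]{BG}.

\begin{thm}\label{thm:main}
Fix $\delta>0$ and suppose that $n^{-1/2}\ll p\ll1$. Then
\begin{equation}\label{eq:main}
-\log\P\big(\lambda_1(\cG_{n,p})\ge(1+\delta)d\big)=(c(\delta)+o(1))\,d^2L.
\end{equation}
\end{thm}

The proof is given in Section \ref{sec:main}. A net of the unit sphere has $e^{O(n)}$ points and $n\ll d^2$, so it suffices to bound the tail of $x'Ax$ for one unit vector $x$ at a time. This is a weighted sum of independent Bernoulli variables. In its Chernoff bound, apart from the contribution of the mean, only pairs with $x_ix_j$ of order $1/d$ matter. Sorting the coordinates of $x$ into four classes by size locates these pairs, and the rate $c(\delta)$ then follows from the AM--GM inequality.

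\begin{remark}
Several ingredients are borrowed. Covering the tail event by half-spaces indexed by a net is the method of Cook and Dembo \cite[Section 8]{CD20}. The two planted structures are those of \cite{BG}, which follows \cite{LZ-sparse,BGLZ}. Classifying pairs by the size of $x_ix_j$ goes back to Kahn and Szemer\'edi \cite{FKS}, and splitting an eigenvector into small and large coordinates is common in large deviations of random matrices \cite{AB,AGH,CDG}. Lemma \ref{lem:mgf} is a variant of the Kearns--Saul inequality \cite{KS}, and it plays the role of the entropy estimates of \cite{LZ-sparse}. What is new, to our knowledge, is the direct evaluation of the Chernoff exponent in Proposition \ref{prop:fixed}, which replaces the use of \cite{BGLZ}.
\end{remark}

The other two tail estimates of \cite{BG} follow from the same tools. In both, $\delta$ may depend on $n$.

\begin{thm}\label{thm:centered}
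Suppose that $n^{-1/2}\ll p\ll1$, that $\delta=O(1)$, and that $\theta:=\delta d\gg n^{1/2}$. Then
\begin{equation}\label{eq:centered}
-\log\P\big(\|A-p\one\one'\|_{\op}\ge\theta\big)=\left(\tfrac12+o(1)\right)\theta^2L.
\end{equation}
\end{thm}

\begin{cor}\label{cor:second}
In the setting of Theorem \ref{thm:centered}, suppose also that $\delta\le1$. Then
\begin{equation}\label{eq:second}
-\log\P\big(\lambda_2(\cG_{n,p})\ge\theta\big)=\left(\tfrac12+o(1)\right)\theta^2L.
\end{equation}
\end{cor}

These are proved in Sections \ref{sec:centered} and \ref{sec:second}. Section \ref{sec:discussion} shows that the same estimates solve the two variational problems of \cite{BG}. The Appendix proves two short lemmas, one on the Bernoulli Laplace transform and one on nets.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The lower bound in \eqref{eq:main}, which is the upper bound on the probability, is proved in Section \ref{sec:main-lb}. The matching constructions are in Section \ref{sec:main-ub}.

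\subsection{Proof of the Lower Bound in \eqref{eq:main}}\label{sec:main-lb}

Let $\Lambda(t):=\log(1-p+pe^t)$ be the log-Laplace transform of a Bernoulli$(p)$ variable. The only estimate we need for it is Lemma \ref{lem:mgf}, which states that
\begin{equation}\label{eq:mgf}
\Lambda(Lv)\le pLv+L(v-1)_++3v^2\qquad\text{for all }v\in\mathbb R.
\end{equation}

\begin{prop}\label{prop:fixed}
Let $\delta>0$, and suppose that $\eta:=p^{1/8}$ satisfies $4(1+\delta)\eta\le1$. For every unit vector $x\in\mathbb R^n$ with non-negative entries,
$$-\log\P\big(x'Ax\ge(1+\delta)d\big)\ge\left(c(\delta)-8(1+\delta)\eta-\frac{24(1+\delta)^2}{L}\right)d^2L.$$
\end{prop}

\begin{proof}
Put $y_i:=\sqrt d\,x_i$, and partition $\{1,\dots,n\}$ into
\begin{align*}
V_1&:=\{i:y_i\le\eta^3\}, & V_2&:=\{i:\eta^3<y_i\le\eta\},\\
V_3&:=\{i:\eta<y_i\le\eta^{-2}\}, & V_4&:=\{i:y_i>\eta^{-2}\}.
\end{align*}
Let $m_k:=\sum_{i\in V_k}x_i^2$, so that $m_1+m_2+m_3+m_4=1$, and define
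$$\alpha:=m_2+m_3+m_4,\qquad Q:=2m_1m_4+2m_2m_4+2m_2m_3+m_3^2.$$
Sums over $i,j$ run over all $n^2$ ordered pairs.

\medskip
\noindent\emph{Step 1: The mean.}
By Cauchy--Schwarz, $\sum_{i\in V_1}x_i\le\sqrt{nm_1}$. For $i\notin V_1$ we have $x_i>\eta^3/\sqrt d=1/(\eta\sqrt n)$, and hence $x_i\le\eta\sqrt n\,x_i^2$. Thus $\sum_ix_i\le\sqrt n(\sqrt{m_1}+\eta)$, which gives
\begin{equation}\label{eq:mean}
p\sum_{i,j}y_iy_j\le(\sqrt{m_1}+\eta)^2d^2\le(1-\alpha+3\eta)\,d^2.
\end{equation}

\medskip
\noindent\emph{Step 2: The pairs that matter.}
We claim that, for $0<r\le1/(2\eta)$,
\begin{equation}\label{eq:pairs}
\sum_{i,j}(2ry_iy_j-1)_+\le(r^2Q+2r\eta)\,d^2.
\end{equation}
The following table bounds $w:=y_iy_j$ on each block $V_k\times V_l$. A star means that no bound is claimed.
$$\begin{array}{c|cccc}
&V_1&V_2&V_3&V_4\\ \hline
V_1&\le\eta&\le\eta&\le\eta&*\\
V_2&\le\eta&\le\eta&*&*\\
V_3&\le\eta&*&*&>1/\eta\\
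V_4&*&*&>1/\eta&>1/\eta
\end{array}$$
If $w\le\eta$, then $(2rw-1)_+=0$. If $w>1/\eta$, then $(2rw-1)_+\le2rw\le2r\eta w^2$. On the starred blocks we use $(2rw-1)_+\le r^2w^2$, which always holds. The sum of $w^2$ over $V_k\times V_l$ is $m_km_ld^2$, and $Q$ is the sum of $m_km_l$ over the starred blocks. This proves \eqref{eq:pairs}.

\medskip
\noindent\emph{Step 3: The rate.}
We claim that
\begin{equation}\label{eq:rate}
2c(\delta)\,Q\le(\delta+\alpha)^2.
\end{equation}
Let $\beta:=m_3+m_4$, so that $\beta\le\alpha\le1$ and $2m_2+m_3\le2\alpha-\beta$. Then
$$Q=2(1-\beta)m_4+(2m_2+m_3)m_3\le\beta\max\{2(1-\beta),\,2\alpha-\beta\}\le\max\{2\beta(1-\beta),\,\alpha^2\}.$$
The two terms in the last maximum are controlled by
\begin{align*}
(\delta+\alpha)^2&\ge(\delta+\beta)^2=\big(\delta(1-\beta)+(1+\delta)\beta\big)^2\ge4\delta(1+\delta)\,\beta(1-\beta),\\
(\delta+\alpha)^2&\ge(1+\delta)^2\alpha^2.
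\end{align*}
Since $c(\delta)\le\delta(1+\delta)$ and $2c(\delta)\le(1+\delta)^2$, this proves \eqref{eq:rate}.

\medskip
\noindent\emph{Step 4: The Chernoff bound.}
Take $r:=2c(\delta)/(\delta+\alpha)$, and note that $r\le2(1+\delta)\le1/(2\eta)$. With $v_{ij}:=2ry_iy_j$ we have $\sum_{i<j}v_{ij}a_{ij}=rd\,x'Ax$. Markov's inequality for $\exp(L\sum_{i<j}v_{ij}a_{ij})$ therefore gives
\begin{equation}\label{eq:chernoff}
-\log\P\big(x'Ax\ge(1+\delta)d\big)\ge r(1+\delta)d^2L-\sum_{i<j}\Lambda(Lv_{ij}).
\end{equation}
Note that $\Lambda(Lv_{ii})\ge0$ and $\sum_{i,j}v_{ij}^2=4r^2d^2$. By \eqref{eq:mgf}, \eqref{eq:mean} and \eqref{eq:pairs},
$$\sum_{i<j}\Lambda(Lv_{ij})\le\frac12\sum_{i,j}\Lambda(Lv_{ij})\le\left(r(1-\alpha+3\eta)+\frac{r^2Q}{2}+r\eta+\frac{6r^2}{L}\right)d^2L.$$
So the right side of \eqref{eq:chernoff} is at least
$$\left(r(\delta+\alpha)-\frac{r^2Q}{2}-4r\eta-\frac{6r^2}{L}\right)d^2L.$$
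Here $r(\delta+\alpha)=2c(\delta)$, and $r^2Q/2\le c(\delta)$ by \eqref{eq:rate}. The bound $r\le2(1+\delta)$ takes care of the last two terms.
\end{proof}

It remains to take a union bound. Fix $\delta_0\in(0,\delta)$, define $\eps$ by $(1-2\eps)(1+\delta)=1+\delta_0$, and let $\cN$ be the net of Lemma \ref{lem:net}. Write $|x|$ for the unit vector $(|x_i|)_{i\le n}$. If $\lambda_1(\cG_{n,p})\ge(1+\delta)d$, then some $x\in\cN$ satisfies
$$|x|'A|x|\ge|x'Ax|\ge(1+\delta_0)d.$$
By Proposition \ref{prop:fixed}, applied with $\delta_0$,
\begin{equation}\label{eq:union}
\P\big(\lambda_1(\cG_{n,p})\ge(1+\delta)d\big)\le(3/\eps)^n\exp\big(-(c(\delta_0)-o(1))\,d^2L\big).
\end{equation}
Since $n\ll d^2$, the factor $(3/\eps)^n$ is absorbed in the error term. Letting $\delta_0\uparrow\delta$ proves the lower bound in \eqref{eq:main}.

\subsection{Proof of the Upper Bound in \eqref{eq:main}}\label{sec:main-ub}

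Each term in $c(\delta)$ is the cost of planting a subgraph. For an integer $k=o(n)$, let $K:=\{1,\dots,k\}$, and let $u$ be the indicator vector of $K$, normalized to have unit length.

\medskip
\noindent\emph{The Clique Construction}:
Let $k:=\lceil(1+\delta)d\rceil+1$. If $K$ is a clique, then $\lambda_1(\cG_{n,p})\ge u'Au=k-1\ge(1+\delta)d$. This happens with probability
$$p^{\binom k2}=\exp\left(-\left(\tfrac12(1+\delta)^2+o(1)\right)d^2L\right).$$

\medskip
\noindent\emph{The Hub Construction}:
Fix $z>\delta(1+\delta)$ and let $k:=\lceil znp^2\rceil$. Since $np^2\to\infty$, we have $k(n-k)=(z+o(1))d^2$. Hence all edges between $K$ and $K^c$ are present with probability $\exp(-(z+o(1))d^2L)$. Independently, by Chebyshev's inequality, the graph induced on $K^c$ has average degree $(1+o(1))d$ with probability $1-o(1)$. Let $w$ be the normalized indicator vector of $K^c$. On these two events,
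$$u'Au\ge0,\qquad u'Aw=\sqrt{k(n-k)}=(\sqrt z+o(1))d,\qquad w'Aw=(1+o(1))d.$$
Maximizing the Rayleigh quotient over the span of $u$ and $w$ gives
$$\frac{\lambda_1(\cG_{n,p})}{d}\ge\lambda_1\begin{pmatrix}0&\sqrt z\\ \sqrt z&1\end{pmatrix}-o(1)=\frac{1+\sqrt{1+4z}}{2}-o(1).$$
This exceeds $1+\delta$ for large $n$, because $1+4z>(1+2\delta)^2$.

\medskip
Letting $z\downarrow\delta(1+\delta)$ and taking the cheaper of the two constructions completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
The two constructions correspond to the two cases in Step 3. The top eigenvector for the clique is carried by $V_3$, where $y_i$ is of order $1$. The one for the hub is carried by $V_1$ and $V_4$, where $y_i$ is of order $p^{1/2}$ and $p^{-1/2}$, respectively. The class $V_2$ is a buffer: it contributes negligibly to the mean in Step 1, and negligibly to Step 2 when paired with itself. For this reason the thresholds can be fixed in advance, independently of $x$.
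\end{remark}

\section{Proof of Theorem \ref{thm:centered}}\label{sec:centered}

\subsection{Proof of the Upper Bound in \eqref{eq:centered}}\label{sec:centered-ub}

Let $k:=\lceil(\theta+1)/(1-p)\rceil=(1+o(1))\theta$, and let $K$ and $u$ be as in Section \ref{sec:main-ub}. If $K$ is a clique, then
$$u'(A-p\one\one')u=k-1-pk\ge\theta.$$
This happens with probability $p^{\binom k2}=\exp(-(\frac12+o(1))\theta^2L)$.

\subsection{Proof of the Lower Bound in \eqref{eq:centered}}\label{sec:centered-lb}

No partition is needed here. Since $(v-1)_+\le v^2/4$, the estimate \eqref{eq:mgf} gives $\Lambda(Lv)-pLv\le(L/4+3)v^2$.

Let $B:=A-\E A$. Fix a unit vector $x$, a sign $\sigma\in\{-1,1\}$ and $t>0$, and put $v_{ij}:=2\sigma tx_ix_j$. Then $\sum_{i<j}v_{ij}(a_{ij}-p)=\sigma t\,x'Bx$ and $\sum_{i<j}v_{ij}^2\le2t^2$. By Markov's inequality,
\begin{equation}\label{eq:chernoff2}
-\log\P(\sigma x'Bx\ge t)\ge Lt^2-\sum_{i<j}\big(\Lambda(Lv_{ij})-pLv_{ij}\big)\ge\left(\tfrac12L-6\right)t^2.
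\end{equation}
Since $A-p\one\one'=B-pI$, the event in \eqref{eq:centered} implies $\|B\|_{\op}\ge\theta-p$. For fixed $\eps\in(0,\frac12)$, Lemma \ref{lem:net} and \eqref{eq:chernoff2} bound its probability by
$$2(3/\eps)^n\exp\left(-\left(\tfrac12L-6\right)(1-2\eps)^2(\theta-p)^2\right).$$
As $n\ll\theta^2$ and $L\to\infty$, letting $\eps\downarrow0$ completes the proof. \qed

\section{Proof of Corollary \ref{cor:second}}\label{sec:second}

Every two-dimensional subspace contains a unit vector orthogonal to $\one$. By the min-max principle, $\lambda_2(\cG_{n,p})\le\|A-p\one\one'\|_{\op}$, so the lower bound in \eqref{eq:second} follows from Theorem \ref{thm:centered}.

For the upper bound we plant a clique, and make sure that the rest of the graph supplies another large eigenvalue. Fix $\eps\in(0,\frac12)$, let $k:=\lceil(1+\eps)\theta\rceil+1$, and let $K$ and $u$ be as before. Let $\mu$ be the largest eigenvalue of the graph induced on $K^c$, and let $\cE$ be the event $\{\mu\ge\theta+\eps d\}$. We claim that
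\begin{equation}\label{eq:E}
-\log\P(\cE)\le(16\eps+o(1))\,\theta^2L.
\end{equation}
If $\theta\le d/2$, then $\P(\cE)=1-o(1)$, since $\mu$ is at least the average degree on $K^c$. If $d/2<\theta\le d$, then $\theta+\eps d\le(1+2\eps)(n-k)p$ for large $n$. In this case \eqref{eq:E} follows from Theorem \ref{thm:main} for $\cG_{n-k,p}$, because $c(2\eps)\le4\eps$ and $d^2\le4\theta^2$.

Now condition on $K$ being a clique, and on any graph on $K^c$ for which $\cE$ holds. Let $w$ be a non-negative unit eigenvector of that graph with eigenvalue $\mu$, extended by zero on $K$. The edges between $K$ and $K^c$ are unaffected by the conditioning. So $h:=u'Aw\ge0$ has conditional mean $p\sqrt k\sum_jw_j\le p\sqrt{kn}$. By Markov's inequality, with conditional probability at least $\frac12$,
$$h^2\le4p^2kn=4pkd<\eps^2\theta d,$$
where the last step holds for large $n$. On this event, the quadratic form of $A-\theta I$ on the span of $u$ and $w$ has the matrix
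$$\begin{pmatrix}k-1-\theta&h\\ h&\mu-\theta\end{pmatrix}.$$
The diagonal entries are at least $\eps\theta$ and $\eps d$, so this matrix is positive definite, and hence $\lambda_2(\cG_{n,p})\ge\theta$. Therefore
$$\P\big(\lambda_2(\cG_{n,p})\ge\theta\big)\ge\tfrac12\,p^{\binom k2}\,\P(\cE)\ge\exp\left(-\left(\tfrac12(1+\eps)^2+16\eps+o(1)\right)\theta^2L\right).$$
Letting $\eps\downarrow0$ completes the proof. \qed

\section{Discussion and Future Directions}\label{sec:discussion}

Although the proofs avoid the variational problems of \cite{BG}, they also solve them. Let $W=(w_{ij})$ be a symmetric matrix with entries in $[0,1]$ and zero diagonal, and let
$$I_p(W):=\sum_{i<j}I_p(w_{ij}),\qquad I_p(s):=s\log\frac sp+(1-s)\log\frac{1-s}{1-p}.$$
By Jensen's inequality, $I_p(s)\ge ts-\Lambda(t)$ for every real $t$. We apply this with $s=w_{ij}$ and $t=Lv_{ij}$.

If $\lambda_1(W)\ge(1+\delta)d$, take $x$ to be a non-negative unit top eigenvector of $W$ and $v_{ij}$ as in Step 4. Then $I_p(W)$ is at least the right side of \eqref{eq:chernoff}, and hence at least $(c(\delta)-o(1))d^2L$. If $\|W-p\one\one'\|_{\op}\ge\theta$, choose $x$ and $\sigma$ with $\sigma x'(W-\E A)x\ge\theta-p$. The computation in \eqref{eq:chernoff2} then gives $I_p(W)\ge(\frac12L-6)(\theta-p)^2$. Both bounds are asymptotically attained by giving weight $1$ to the planted pairs of Sections \ref{sec:main-ub} and \ref{sec:centered-ub}, and weight $p$ to all other pairs.

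We close with two questions that the argument leaves open.

\begin{itemize}
\item[(1)] Proposition \ref{prop:fixed} needs no lower bound on $p$, but the union bound \eqref{eq:union} needs $n\ll d^2L$. Can a more economical net give a short proof of the results of \cite{Basak} for sparser graphs? It would have to account for the choice of the neighbors of a vertex of high degree.

\item[(2)] We have not treated the upper tail of $\lambda_2(\cG_{n,p})$ for $\delta>1$, a problem raised in \cite{BG}. A net of orthonormal pairs still has $e^{O(n)}$ points, so one may look for a version of Proposition \ref{prop:fixed} for two vectors.
\end{itemize}

\section{Appendix: Two Elementary Estimates}

\begin{lem}\label{lem:mgf}
Let $p\in(0,1)$ and $L=\log(1/p)$. For every real $v$,
$$\log(1-p+pe^{Lv})\le pLv+L(v-1)_++3v^2.$$
\end{lem}

\begin{proof}
If $v\le\frac12$, then $\log(1+s)\le s$ and Taylor's theorem bound the left side by
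$$p(e^{Lv}-1)\le pLv+\tfrac12pe^{L/2}L^2v^2.$$
Here $pe^{L/2}L^2=L^2e^{-L/2}\le16/e^2<3$. If $v>\frac12$, then the left side is at most
$$\log(1+e^{L(v-1)})\le L(v-1)_++\log2,$$
and $\log2<\frac34<3v^2$.
\end{proof}

The second lemma is standard.

\begin{lem}\label{lem:net}
For $\eps\in(0,\frac12)$, there is a set $\cN$ of at most $(3/\eps)^n$ unit vectors in $\mathbb R^n$ such that every real symmetric $n\times n$ matrix $M$ satisfies
$$\max_{x\in\cN}|x'Mx|\ge(1-2\eps)\|M\|_{\op}.$$
\end{lem}

\begin{proof}
Let $\cN$ be a maximal set of unit vectors at mutual distances greater than $\eps$. The balls of radius $\eps/2$ around its points are disjoint and lie in the ball of radius $1+\eps/2$ around the origin. Comparing volumes gives $|\cN|\le(1+2/\eps)^n\le(3/\eps)^n$. Choose a unit vector $u$ with $|u'Mu|=\|M\|_{\op}$. By maximality, some $x\in\cN$ is within distance $\eps$ of $u$, and then
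$$|x'Mx-u'Mu|=|(x-u)'M(x+u)|\le2\eps\|M\|_{\op}.$$
This proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
F.~Augeri and A.~Basak.
\newblock Large deviations of the largest eigenvalue of supercritical sparse Wigner matrices.
\newblock arXiv:2304.13364, 2023.

\bibitem{AGH}
F.~Augeri, A.~Guionnet, and J.~Husson.
\newblock Large deviations for the largest eigenvalue of sub-Gaussian matrices.
\newblock arXiv:1911.10591, 2019.

\bibitem{Basak}
A.~Basak.
\newblock Upper tail of the spectral radius of sparse Erd\H{o}s--R\'enyi graphs.
\newblock arXiv:2109.06242, 2021.

\bibitem{BBG}
B.~B. Bhattacharya, S.~Bhattacharya, and S.~Ganguly.
\newblock Spectral edge in sparse random graphs: upper and lower tail large deviations.
\newblock {\em Ann. Probab.}, 49(4):1847--1885, 2021.

\bibitem{BG}
B.~B. Bhattacharya and S.~Ganguly.
\newblock Upper tails for edge eigenvalues of random graphs.
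\newblock {\em SIAM J. Discrete Math.}, 34(2):1069--1083, 2020.

\bibitem{BGLZ}
B.~B. Bhattacharya, S.~Ganguly, E.~Lubetzky, and Y.~Zhao.
\newblock Upper tails and independence polynomials in random graphs.
\newblock {\em Adv. Math.}, 319:313--347, 2017.

\bibitem{CD16}
S.~Chatterjee and A.~Dembo.
\newblock Nonlinear large deviations.
\newblock {\em Adv. Math.}, 299:396--450, 2016.

\bibitem{CV11}
S.~Chatterjee and S.~R.~S. Varadhan.
\newblock The large deviation principle for the Erd\H{o}s--R\'enyi random graph.
\newblock {\em European J. Combin.}, 32(7):1000--1017, 2011.

\bibitem{CV12}
S.~Chatterjee and S.~R.~S. Varadhan.
\newblock Large deviations for random matrices.
\newblock {\em Commun. Stoch. Anal.}, 6(1):1--13, 2012.

\bibitem{CD20}
N.~A. Cook and A.~Dembo.
\newblock Large deviations of subgraph counts for sparse Erd\H{o}s--R\'enyi graphs.
\newblock {\em Adv. Math.}, 373:107289, 2020.

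\bibitem{CDG}
N.~A. Cook, R.~Ducatez, and A.~Guionnet.
\newblock Full large deviation principles for the largest eigenvalue of sub-Gaussian Wigner matrices.
\newblock arXiv:2302.14823, 2023.

\bibitem{FKS}
J.~Friedman, J.~Kahn, and E.~Szemer\'edi.
\newblock On the second eigenvalue in random regular graphs.
\newblock In {\em Proc. 21st ACM Symposium on Theory of Computing}, pages 587--598, 1989.

\bibitem{KS}
M.~Kearns and L.~Saul.
\newblock Large deviation methods for approximate probabilistic inference.
\newblock In {\em Proc. 14th Conference on Uncertainty in Artificial Intelligence}, pages 311--319, 1998.

\bibitem{LZ-dense}
E.~Lubetzky and Y.~Zhao.
\newblock On replica symmetry of large deviations in random graphs.
\newblock {\em Random Structures Algorithms}, 47(1):109--146, 2015.

\bibitem{LZ-sparse}
E.~Lubetzky and Y.~Zhao.
\newblock On the variational problem for upper tails in sparse random graphs.
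\newblock {\em Random Structures Algorithms}, 50(3):420--436, 2017.

\end{thebibliography}

\end{document}
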